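\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}[theorem]{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[Equicontinuity on finite trees]{Equicontinuity on finite trees:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Acosta and Fern\'andez-Bret\'on showed that equicontinuity of a map $f$ of a finite tree is equivalent to each of eight other conditions. Among them are the absence of expanding arcs, the connectedness of the set of periodic points, and the continuity of a single element of the Ellis remainder. Their proof combines Hindman's theorem with earlier theorems on maps of arcs, $k$-ods, graphs and dendrites. We give a short proof of the whole statement that uses none of these. Its main step is the pigeonhole principle, applied to the endpoints of the subtree $\bigcap_m f^m(X)$.
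\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuous self-maps of a finite tree whose iterates form an equicontinuous family. Such maps can be recognized from their periodic points, from their action on arcs, or from the pointwise limits of their iterates. Our purpose is to prove this directly. Throughout, \emph{map} means continuous function, $f^n$ is the $n$-th iterate of $f$, and $\mathbb N=\{1,2,\ldots\}$.

\begin{definition}
Let $(X,d)$ be a compact metric space and let $f\colon X\longrightarrow X$ be a map.
\begin{enumerate}
\item We call $f$ {\bf equicontinuous} if, given $x\in X$ and $\varepsilon>0$, all points $y$ in some neighbourhood of $x$ satisfy $d(f^n(x),f^n(y))\leq\varepsilon$ for every $n\in\mathbb N$.
\item We write $\fix(f)=\{x\in X\mid f(x)=x\}$ and $\per(f)=\bigcup_{n\in\mathbb N}\fix(f^n)$. The {\bf $\omega$-limit set} $\omega(x,f)$ consists of the cluster points of the sequence $(f^n(x))_{n\in\mathbb N}$.
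\item An arc $A\subseteq X$ is {\bf $f$-expanding} if $A\subsetneq f^n(A)$ for some $n\in\mathbb N$.
\item The {\bf Ellis remainder} $E(X,f)^*$ is the set of cluster points of the sequence $(f^n)_{n\in\mathbb N}$ in the product space $X^X$.
\item For an ultrafilter $u$ on $\mathbb N$ and $x\in X$, we let $f^u(x)$ be the unique point each of whose neighbourhoods $V$ satisfies $\{n\mid f^n(x)\in V\}\in u$.
\end{enumerate}
\end{definition}

The cluster points of a sequence are its limits along nonprincipal ultrafilters, so $E(X,f)^*$ consists of the functions $f^u$ with $u$ nonprincipal.

When $X$ is an arc, the work of Bruckner and Hu (\cite{bh}) and of Bruckner and Ceder (\cite{bc}) shows that $f$ is equicontinuous exactly when $\fix(f^2)$ is connected, and exactly when $\fix(f^2)=\bigcap_m f^m(X)$. Szuca (\cite{szuca}) proved that, on an arc, the members of $E(X,f)^*$ are either all continuous or all discontinuous. Equicontinuous maps of finite graphs were characterized by Mai (\cite{mai}) and by Sun, Zhang and Zhang (\cite{szz}), and those of dendrites by Camargo, Rinc\'on and Uzc\'ategui (\cite{cru}). Vidal-Escobar and Garc\'{\i}a-Ferreira (\cite{vg}) related equicontinuity on $k$-ods to expanding arcs and to the functions $f^u$. Building on this literature, Acosta and Fern\'andez-Bret\'on obtained the result that we reprove here.

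\begin{mainthm}[{\cite[Theorem~1.8]{af}}]\label{main}
Let $f\colon X\longrightarrow X$ be a map of a finite tree, and put $Y=\bigcap_{m=1}^\infty f^m(X)$. The following statements are equivalent:
\begin{enumerate}
\item[\emph{(a)}] $f$ is equicontinuous;
\item[\emph{(b)}] $f^n$ is the identity on $Y$ for some $n\in\mathbb N$;
\item[\emph{(c)}] $\fix(f^n)=Y$ for some $n\in\mathbb N$;
\item[\emph{(d)}] $\per(f)=Y$;
\item[\emph{(e)}] no arc of $X$ is $f$-expanding;
\item[\emph{(f)}] $\fix(f^n)$ is connected for all $n\in\mathbb N$;
\item[\emph{(g)}] $\per(f)$ is connected;
\item[\emph{(h)}] $f^u$ is continuous for all nonprincipal ultrafilters $u$;
\item[\emph{(i)}] $f^u$ is continuous for at least one nonprincipal ultrafilter $u$.
\end{enumerate}
\end{mainthm}

The proof in \cite{af} is the only proof of the full statement that we know of. Its hardest part is (e)$\Rightarrow$(a). There one follows the forward orbit of a point at which equicontinuity fails, and orders part of this orbit by infinitely many applications of Hindman's theorem. A case analysis then produces an expanding arc or reduces the problem to the theorems of \cite{bc,vg} on an invariant $k$-od. The equivalence of (a)--(d) is derived separately from theorems in \cite{bh,cru,mai,mai2}.

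We avoid all of these by looking at preimages of the endpoints of $Y$. Join a fixed point to each endpoint by an arc. Each of these finitely many arcs is covered by the image of one of them, and the pigeonhole principle turns this observation into (f)$\Rightarrow$(c) (Theorem~\ref{endpoints}). Equicontinuity on all of $X$ then follows because $Y$ has finite boundary (Proposition~\ref{uniform}). Conversely, if (f) fails, then a single backward sequence refutes (e), (g) and (i). The deepest fact that we quote is the fixed point property of dendrites.

\begin{remark}\label{extras}
The proof yields two supplements without further work.
\begin{enumerate}
\item Conditions (e), (f) and (g) are equivalent on every dendrite, as was also shown in \cite{af}.
\item Suppose that the tree $X$ has $k$ endpoints, and let $N=\lcm(1,\ldots,k)$. Then one may take $n=N$ in (b) and (c), and it suffices to check (f) for $n=N$. For $k=2$ this is the result on arcs quoted above.
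\end{enumerate}
\end{remark}

Several ingredients are borrowed. Lemma~\ref{onearc} is a form of a standard fixed point argument, found in \cite[Proposition~2.6 and Lemma~2.9]{af}. The construction in Lemma~\ref{backward} is that of \cite[Lemma~4.1]{cru}, where the idea is attributed to \cite{sclx}; its use against (g) follows \cite[Lemma~3.4]{af}. The proof of Theorem~\ref{selection} condenses \cite[Theorem~3.7 and Lemma~3.8]{af}, with a first step similar to \cite[Lemma~3.4]{cru}. Recording covering relations by a self-map of a finite set is a classical device for tree maps (see, for instance, \cite{blokh}). We claim no novelty for the exponent $N$, which occurs in the work of Zhang and Zeng (\cite{zz}) on pointwise chain recurrent tree maps, or for the link between equicontinuity and uniform convergence of iterates, which appears in \cite{szz}. Our contribution is the direct passage from (f) to (c) and (a). The borrowed arguments are all given in full.

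Section~2 draws the consequences of (f). Section~3 shows that each of (e), (g) and (i) implies (f), and ends with the proof of Theorem~\ref{main}. Section~4 contains two examples on the limits of the method and a question.

\section{Equicontinuity and connected sets of fixed points}

\subsection{Definitions and standard facts}

A {\bf continuum} is a nonempty compact connected metric space, and a {\bf dendrite} is a locally connected continuum that contains no simple closed curve. We use three textbook facts about a dendrite $X$: its subcontinua are dendrites, its connected subsets are arcwise connected, and every map $X\longrightarrow X$ has a fixed point (\cite[10.6, 10.9 and 10.31]{nadler}).

Distinct points $x,y\in X$ are the ends of exactly one arc $[x,y]$, and we put $[x,x]=\{x\}$. Thus \emph{a connected set that contains $x$ and $y$ contains $[x,y]$}. In particular, each point of $[x,y]\setminus\{x,y\}$ separates $x$ from $y$, and
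\begin{equation}\label{arcs}
[x,y]\subseteq[x,z]\cup[y,z],\qquad [g(x),g(y)]\subseteq g([x,y])
\end{equation}
for every $z\in X$ and every map $g\colon X\longrightarrow X$.

A {\bf finite tree} is a dendrite which is the union of finitely many arcs, called {\bf edges}, that meet only at their ends. Equivalently, it is a dendrite with finitely many branching points, all of finite order. Its {\bf endpoints} are the points that do not separate it. They are finite in number, and the tree is the union of the arcs $[e,e']$ between them. We also regard a point as a finite tree, with one endpoint. A subcontinuum of a finite tree $X$ meets each edge in an arc, a point or the empty set. It is therefore a finite tree with finite boundary in $X$; moreover, it has no more endpoints than $X$.

Finally, let $f$ be a self-map of a continuum $X$, and let $Y=\bigcap_m f^m(X)$. As a decreasing intersection of continua, $Y$ is a continuum, and every open set containing $Y$ contains $f^m(X)$ for all large $m$. The set $Y$ contains $\per(f)$, and it does not change when $f$ is replaced by an iterate. Also $Y\subseteq f(Y)$, because for $y\in Y$ the nonempty compact sets $f^{-1}(y)\cap f^m(X)$ decrease and so have a common point.

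\subsection{Subtrees covered by their images}

We first treat an arc with one fixed end.

\begin{lemma}\label{onearc}
Let $g$ be a self-map of a dendrite $X$ such that $\fix(g)$ is connected. If $p\in\fix(g)$ and $c\in g([p,c])$, then $[p,c]\subseteq\fix(g)$.
\end{lemma}

\begin{proof}
It is enough to show that $c$ is fixed. Choose $x\in[p,c]$ with $g(x)=c$, and suppose that $x\neq c$. Then $x$ is not fixed, so $x\neq p$, and the component $C$ of $X\setminus\{x\}$ containing $c$ misses $p$. The set $C$ is open, and its closure $C\cup\{x\}$ is a dendrite. Let $\rho\colon X\longrightarrow C\cup\{x\}$ be the retraction that sends $X\setminus C$ to $x$. The map $\rho\circ g$ has a fixed point $z\in C\cup\{x\}$, and $z\neq x$ because $\rho(g(x))=c$. Hence $\rho(g(z))=z\in C$, which forces $g(z)=z$. Now $x$ separates the fixed points $p$ and $z$, contrary to the connectedness of $\fix(g)$.
\end{proof}

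The next theorem is the main step of the paper.

\begin{theorem}\label{endpoints}
Let $f$ be a self-map of a dendrite $X$, and let $T\subseteq X$ be a finite tree with at most $k$ endpoints such that $T\subseteq f(T)$. Put $N=\lcm(1,\ldots,k)$. If $\fix(f^N)$ is connected, then $T\subseteq\fix(f^N)$.
\end{theorem}

\begin{proof}
Let $E$ be the set of endpoints of $T$, and choose $p\in\fix(f)$. The arcs $[p,e]$ with $e\in E$ cover $T$, so their images cover $T$ as well. Hence there is a function $\sigma\colon E\longrightarrow E$ with $e\in f([p,\sigma(e)])$ for each $e\in E$. Since $p$ is fixed, this gives $[p,e]\subseteq f([p,\sigma(e)])$. Iterating, we obtain
\begin{equation}\label{cover}
[p,e]\subseteq f^N([p,\sigma^N(e)])\qquad\text{for all }e\in E.
\end{equation}

Fix $e\in E$ and let $c=\sigma^N(e)$. As $|E|\leq k\leq N$, the point $c$ lies on a cycle of $\sigma$. The length of this cycle divides $N$, so $\sigma^N(c)=c$. Thus \eqref{cover}, applied to $c$, gives $c\in f^N([p,c])$, and Lemma~\ref{onearc} shows that $f^N$ is the identity on $[p,c]$. Applying \eqref{cover} to $e$, we get
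$$
e\in f^N([p,c])=[p,c]\subseteq\fix(f^N).
$$
So the connected set $\fix(f^N)$ contains $E$, and hence it contains $T$.
\end{proof}

\subsection{Convergence of the iterates}

The following proposition will take us from $Y$ to the whole tree.

\begin{proposition}\label{uniform}
Let $g$ be a self-map of a continuum $X$ that is the identity on $Y=\bigcap_m g^m(X)$. If the boundary $B$ of $Y$ in $X$ is finite, then the sequence $(g^m)_{m\in\mathbb N}$ converges uniformly.
\end{proposition}

\begin{proof}
Take any $\varepsilon>0$ so small that distinct points of $B$ are more than $3\varepsilon$ apart, and let $V$ be the union of the open $\varepsilon$-balls centred at the points of $B$. Since $Y\cup V=\interior(Y)\cup V$, the set
$$
U=\{x\in Y\cup V\mid d(x,g(x))<\varepsilon\}
$$
is open. It contains $Y$, so $g^M(X)\subseteq U$ for some $M$.

Let $x\in X$, and consider the sequence $y_m=g^m(x)$, $m\geq M$. It lies in $U$, so its steps are shorter than $\varepsilon$, and it stops moving as soon as it reaches $Y$. If $y_M\in Y$, the sequence is constant. Otherwise $d(y_M,b)<\varepsilon$ for some $b\in B$. The terms outside $Y$ belong to $V$, and a step shorter than $\varepsilon$ cannot lead from one of the balls to another. Hence all terms outside $Y$ are within $\varepsilon$ of $b$, and the first term in $Y$, if there is one, is within $2\varepsilon$ of $b$. In either case $d(g^m(x),g^M(x))<3\varepsilon$ for all $m\geq M$. As $M$ does not depend on $x$, the sequence $(g^m)$ is uniformly Cauchy.
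\end{proof}

\section{Backward sequences and the Ellis remainder}

We now examine what happens when a set of fixed points is disconnected.

\begin{lemma}\label{backward}
Let $g$ be a self-map of a dendrite such that $\fix(g)$ is disconnected. Then there are $a,b\in\fix(g)$ and a strictly monotone sequence $(x_m)_{m\geq0}$ in the arc $[a,b]$ with $g(x_{m+1})=x_m$ for all $m$. Its limit $q$ is a fixed point of $g$, and
\begin{equation}\label{stretch}
[q,x_0]\subseteq g^m([q,x_m])\qquad\text{for all }m\in\mathbb N.
\end{equation}
\end{lemma}

\begin{proof}
Some arc $[a,b]$ with fixed ends contains a point $x_0$ that is not fixed. By \eqref{arcs} we may assume that $x_0\in[a,g(x_0)]$, exchanging $a$ and $b$ if necessary. Given $x_m\in[a,g(x_m)]\subseteq g([a,x_m])$, choose $x_{m+1}\in[a,x_m]$ with $g(x_{m+1})=x_m$. Then $x_{m+1}\in[a,g(x_{m+1})]$, so the recursion continues. No $x_m$ is fixed, since $g^m(x_m)=x_0$; hence $x_{m+1}\neq x_m$. The limit $q$ is fixed by continuity, and \eqref{stretch} follows from \eqref{arcs}.
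\end{proof}

\begin{corollary}\label{efg}
For a self-map $f$ of a dendrite, conditions \emph{(e)}, \emph{(f)} and \emph{(g)} are equivalent.
\end{corollary}

\begin{proof}
Assume (f). Then $\per(f)$ is a union of connected sets which all contain the nonempty set $\fix(f)$, so (g) holds. If $A$ is an arc with $A\subseteq f^n(A)$, then Theorem~\ref{endpoints}, applied to $f^n$ with $k=2$, shows that $f^{2n}$ is the identity on $A$. Hence $f^n(A)\subseteq f^{2n}(A)=A$, and (e) holds.

Now assume that $\fix(g)$ is disconnected for some $g=f^n$, and apply Lemma~\ref{backward}. Then $[q,x_1]\subsetneq[q,x_0]\subseteq g([q,x_1])$, so (e) fails. If $\per(f)$ were connected, it would contain $[a,b]$. Each of the infinitely many points $x_m$ would then be periodic, and so would belong to the finite orbit of $x_0=g^m(x_m)$. Thus (g) fails too.
\end{proof}

To deal with (i), we need only the fact that the functions $f^u$ select points of $\omega$-limit sets.

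\begin{theorem}\label{selection}
Let $g$ and $h$ be self-maps of a finite tree $X$ such that $h(x)\in\omega(x,g)$ for all $x\in X$. Then $\fix(g)$ is connected.
\end{theorem}

\begin{proof}
Suppose not, and take $(x_m)$ and $q$ from Lemma~\ref{backward}. After dropping finitely many terms and renumbering, we may assume that $I=[q,x_0]$ lies in one edge; \eqref{stretch} still holds, by \eqref{arcs}. Order $I$ so that $q<x_0$, and put $J=I\setminus\{q,x_0\}$. We claim that
\begin{equation}\label{return}
q\in\omega(z,g)\qquad\text{for every }z\in J.
\end{equation}
Indeed, \eqref{stretch} provides points $z_m\in[q,x_m]$ with $g^m(z_m)=z$. They converge to $q$, so $h(z_m)\to h(q)$, and $h(q)=q$ because $q$ is fixed. Each $h(z_m)$ lies in the closed set $\omega(z_m,g)=\omega(z,g)$, which proves \eqref{return}. It follows that $J$ contains no periodic point of $g$, since the orbit of such a point could not contain the fixed point $q$.

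Let $r\colon X\longrightarrow I$ be the retraction that collapses the two components of $X\setminus J$ to $q$ and $x_0$, and let $m\in\mathbb N$. A point of $J$ has no other preimage under $r$ than itself, so $r\circ g^m$ has no fixed point in $J$. Moreover $x_m\in J$ and $r(g^m(x_m))=x_0>x_m$. By the intermediate value theorem, $r(g^m(z))>z$ for every $z\in J$. In particular $r(g^m(x_1))>x_1$ for all $m\in\mathbb N$, so $r\geq x_1$ on $\omega(x_1,g)$. Since $r(q)=q<x_1$, this contradicts \eqref{return}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Main Theorem~\ref{main} and of Remark~\ref{extras}]
Let $X$ have $k$ endpoints, and put $N=\lcm(1,\ldots,k)$. Recall that $Y$ is a finite tree with at most $k$ endpoints and with finite boundary, and that $\per(f)\subseteq Y\subseteq f(Y)$.

\smallskip
\noindent(f)$\Rightarrow$(c). Theorem~\ref{endpoints} with $T=Y$ gives $\fix(f^N)=Y$.

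\smallskip
\noindent(c)$\Rightarrow$(b). This is immediate.

\smallskip
\noindent(b)$\Rightarrow$(a). Let $g=f^n$ be the identity on $Y$. By Proposition~\ref{uniform} the maps $g^m$ converge uniformly, so they form an equicontinuous family. Every iterate of $f$ has the form $g^m\circ f^j$ with $m\geq 0$ and $0\leq j<n$, so $f$ is equicontinuous.

\smallskip
\noindent(a)$\Rightarrow$(h)$\Rightarrow$(i). If $d(f^m(x),f^m(y))\leq\varepsilon$ for all $m$, then $d(f^u(x),f^u(y))\leq\varepsilon$ for every $u$. This gives the first implication. The second holds because nonprincipal ultrafilters exist.

\smallskip
\noindent(i)$\Rightarrow$(f). Let $u$ be nonprincipal with $f^u$ continuous, and let $n\in\mathbb N$. One residue class modulo $n$ belongs to $u$, so there is $j\geq0$ such that $S=\{m\in\mathbb N\mid n\text{ divides }m+j\}\in u$. The function $h=f^j\circ f^u$ is continuous. If $x\in X$ and $V$ is a neighbourhood of $h(x)$, then $\{m\in S\mid f^{m+j}(x)\in V\}$ belongs to $u$ and is therefore infinite. Hence $h(x)\in\omega(x,f^n)$, and $\fix(f^n)$ is connected by Theorem~\ref{selection}.

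\smallskip
Thus (a), (b), (c), (f), (h) and (i) are equivalent, and Corollary~\ref{efg} adds (e) and (g). Finally, (c) implies (d) because $\fix(f^n)\subseteq\per(f)\subseteq Y$, and (d) implies (g) because $Y$ is connected. This proves the theorem.

Clause (1) of Remark~\ref{extras} is Corollary~\ref{efg}. Clause (2) holds because the step (f)$\Rightarrow$(c) used only the connectedness of $\fix(f^N)$ and produced $n=N$.
\end{proof}

\section{Examples and an open problem}

The first example shows that the exponent given for (b) and (c) in Remark~\ref{extras} cannot be lowered.

\begin{example}
Let $X$ consist of $k\geq2$ unit segments glued at a common end. For $1\leq j\leq k$, let $f_j$ be an isometry that permutes $j$ of the segments cyclically and fixes the others. Then $f_j$ is equicontinuous and onto, and $f_j^n$ is the identity exactly when $j$ divides $n$. So an exponent that works in (b) for all equicontinuous maps of $X$ is a multiple of $\lcm(1,\ldots,k)$.
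\end{example}

The second example, taken from \cite[Example~5.1]{cru} and also used in \cite[Section~4.1]{af}, shows that Theorem~\ref{endpoints} needs the set of endpoints to be finite.

\begin{example}
Glue segments $I_n$ of length $2^{-|n|}$, $n\in\mathbb Z$, at a common end $p$. Let $f$ fix $p$ and map each $I_n$ linearly onto $I_{n+1}$. The resulting dendrite is its own image, and $\fix(f^n)=\{p\}$ is connected for all $n\in\mathbb N$, but no endpoint is periodic. Here the function $\sigma$ from the proof of Theorem~\ref{endpoints} is a translation of $\mathbb Z$, which has no cycles.
\end{example}

Theorem~\ref{selection} uses finiteness in a different way, namely to keep branching points out of $J$. Our argument therefore leaves the following undecided.

\begin{problem}
Does \emph{(i)} imply \emph{(f)} for every self-map of a dendrite?
\end{problem}

\end{document}
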